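# Viscosity solutions for mean-field stochastic control: a short proof by entropic transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the theorem of Pham and Wei that characterizes the value function of a McKean–Vlasov control problem as the unique viscosity solution of its Bellman equation. Three elementary examples show that the theorem is false as stated, and each dictates one amendment. We give a short proof of the amended theorem. The coefficients may depend on the joint law of state and control, and the diffusion may be controlled, degenerate and merely Lipschitz. Comparison follows from a single maximization, penalized by two entropic transport costs. It requires neither Ishii's lemma, nor a particle approximation, nor any smoothing of the coefficients. When the law of the control does not enter the coefficients, we also show that feedback and open-loop values agree at every law with finite entropy and finite fourth moment.

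## 1 Introduction

This paper concerns the Bellman equation for the optimal control of McKean–Vlasov dynamics. Pham and Wei [14] derived this equation on the Wasserstein space, for Lipschitz feedback controls. Their main general result (Propositions 5.1 and 5.2 there) states that the value function is a viscosity solution, that semicontinuous sub- and supersolutions of quadratic growth can be compared, and hence that the solution is unique.

**That statement is false as printed, so it cannot be proved at its literal strength.** The counterexamples in Section 5 lead to the following amendments.

1. Test functions should be smooth on the Wasserstein space, without the additional requirement of a twice Fréchet differentiable lift. With that requirement, uniqueness fails even when all the coefficients vanish.
2. If the coefficients depend on the law of the control, the Hamiltonian must allow randomized controls. Otherwise this amendment leaves the equation unchanged.
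3. Comparison of semicontinuous functions can fail at Dirac masses. It holds on an explicit dense set, and it holds everywhere when the subsolution is continuous.

The dynamic programming principle and the verification theorem of [14] are not affected.

The argument of [14] appeals to a comparison theorem in Hilbert space, which needs test functions that are not law invariant. Several other routes have been developed since. Cosso, Gozzi, Kharroubi, Pham and Rosestolato [10] combine smooth particle approximations of the value function with a smooth gauge function, for bounded coefficients and a smooth diffusion that does not depend on the law. Cheung, Tai and Qiu [8] point out a difficulty in one half of that argument and strengthen the notion of solution. Zhou, Touzi and Zhang [16] treat general controlled diffusions on a space of processes, with test functions that have a singular part. Fourier metrics [15, 1] give direct comparison proofs under stronger regularity of the coefficients. Closest to our method are Daudin and Seeger [11] and Bertucci and Lions [2], who combine the Wasserstein distance with an entropy penalty for equations whose second-order part is not controlled.

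Our objective is a direct proof of the amended theorem under the hypotheses of [14]. We place a third measure between the arguments of the subsolution and the supersolution, and join it to each by an entropic transport cost. Both test functions are then smooth. The second-order terms are handled by applying Jensen's inequality to one Euler step. The third measure is a doubly regularized barycenter in the sense of Chizat [9]. The differentiability of the entropic cost is known, see [12], and our perturbation lemma follows the pattern of Borwein and Preiss [4]; see also [3]. Beyond standard facts on SDEs, we use only the chain rule for flows of measures and the existence and uniqueness of Schrödinger potentials.

Section 2 sets up the control problem, and Section 3 derives the Bellman equation. Section 4 states and proves the main theorem. Section 5 contains the counterexamples.

## 2 McKean–Vlasov control problem

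**Notations.** We write $\mathcal P_2=\mathcal P_2(\mathbb R^d)$, with distance $W_2$. We set $\mu(h)=\int h\,d\mu$, $\|\mu\|_2^2=\mu(|x|^2)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Relative entropy is denoted by $\mathrm{Ent}(\cdot|\cdot)$. The class $C_b^\infty$ consists of the smooth functions that are bounded together with all their derivatives.

Let $A\subset\mathbb R^m$ be nonempty, and let $B$ be a $q$-dimensional Brownian motion. Starting at time $t$ from $X_t=\xi$ with law $\mu\in\mathcal P_2$, the state and the cost are
$$dX_s=b(s,X_s,\alpha_s,\lambda_s)\,ds+\sigma(s,X_s,\alpha_s,\lambda_s)\,dB_s,\qquad \lambda_s=\mathbb P_{(X_s,\alpha_s)},$$
$$J=\int_t^T\mathbb E f(s,X_s,\alpha_s,\lambda_s)\,ds+\hat g(\mathbb P_{X_T}),\qquad \hat g(\mu)=\mu(g(\cdot,\mu)).$$

**(H)** The coefficients are measurable and $g$ is continuous. There are a constant $L$ and a nondecreasing modulus $\omega$ such that, with $\mu$ the first marginal of $\lambda$,
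$$|(b,\sigma)(t,x,a,\lambda)-(b,\sigma)(s,y,a,\lambda')|\le L\big(\omega(|t-s|)+|x-y|+W_2(\lambda,\lambda')\big),$$
$$|f(t,x,a,\lambda)-f(s,y,a,\lambda')|\le\omega\big(|t-s|+|x-y|+W_2(\lambda,\lambda')\big),$$
$$|b|+|\sigma|\le L(1+|x|+\|\mu\|_2),\qquad |f|+|g|\le L(1+|x|^2+\|\mu\|_2^2).$$

This is (H1′)–(H2′) of [14]. We have written out the boundedness in the control and its law, which [14] announces in words and uses for its moment bounds. For bounded $A$ it follows from the conditions displayed there. When dealing with feedback controls, and only then, we also assume that $b,\sigma$ are uniformly Lipschitz in $a$ and that $f$ is continuous in $a$, as do the proofs of [14].

Let $\Lambda_0(\mu)$ be the set of laws of $(\xi,\tilde\alpha(\xi))$, where $\xi\sim\mu$ and $\tilde\alpha:\mathbb R^d\to A$ is Lipschitz. Let $\mathbb A$ be the set of all their second marginals, as $\mu$ ranges over $\mathcal P_2$. Finally, let $\Lambda(\mu)\supset\Lambda_0(\mu)$ be the set of all laws with first marginal $\mu$ and second marginal in $\mathbb A$. We consider two value functions.

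- The **feedback value** $v(t,\mu)$ of [14] is the infimum of $J$ over controls $\alpha_s=\tilde\alpha(s,X_s,\mathbb P_{X_s})$. Here $\tilde\alpha$ is Lipschitz in $(x,\mu)$ uniformly in $s$, and $\tilde\alpha(\cdot,0,\delta_0)$ is square integrable.
- The **open-loop value** $\bar v(t,\mu)$ is the infimum of $J$ over all filtered spaces carrying $(\xi,B)$, and all adapted step processes $\alpha$ with deterministic jump times and $\mathbb P_{\alpha_s}\in\mathbb A$.

The results on $\bar v$ and on comparison use no property of $\mathbb A$. One may equally take $\mathbb A=\mathcal P_2(A)$.

Write $\mathcal L^{t,a,\lambda}h=b\cdot Dh+\frac12\mathrm{tr}(\sigma\sigma^\top D^2h)$, with coefficients evaluated at $(t,x,a,\lambda)$. To control tails, we use
$$V_r(x)=\frac{\langle x\rangle^4}{r^2+\langle x\rangle^2},\qquad r\ge1 .$$
These functions decrease to $0$ as $r\to\infty$. With $C$ independent of $r$,
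$$\max\big(\langle x\rangle^2-r^2,\ \tfrac12\langle x\rangle^2 1_{|x|\ge r}\big)\le V_r\le\langle x\rangle^2,\qquad \langle x\rangle|DV_r|+\langle x\rangle^2|D^2V_r|\le CV_r. \tag{2.1}$$
Thus a subset of $\mathcal P_2$ is relatively compact if and only if $\mu(V_r)\to0$ uniformly on it. There is also a constant $K$, independent of $r$, such that
$$\mathbb E\,\mathcal L^{t,\alpha,\lambda}V_r(\xi)\le K\,\mathbb EV_r(\xi)\qquad\text{whenever }(\xi,\alpha)\sim\lambda. \tag{2.2}$$
Indeed, the left side is at most $C\,\mathbb EV_r(\xi)+C\,\mathbb E[\langle\xi\rangle^2]\,\mathbb E[V_r(\xi)\langle\xi\rangle^{-2}]$. The two variables in the last product are increasing functions of $|\xi|$, so they are positively correlated.

Standard estimates and (2.2) give, uniformly over controls of either kind,
$$\|X_s-\xi\|_{L^2}\le C(1+\|\mu\|_2)\sqrt{s-t},\qquad \mathbb EV_r(X_s)\le e^{KT}\mu(V_r). \tag{2.3}$$
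In particular, the laws reached from a compact set of initial laws remain in a compact set. Both values have quadratic growth, meaning that they are bounded in absolute value by $C(1+\|\mu\|_2^2)$. Both tend to $\hat g(\mu)$ as their argument tends to $(T,\mu)$.

## 3 Dynamic programming and Bellman equation

### 3.1 Dynamic programming principle

**Proposition 3.1.** *For $z=v$ or $z=\bar v$, with the corresponding controls, and for $t\le\theta\le T$,*
$$z(t,\mu)=\inf_\alpha\Big[\int_t^\theta\mathbb Ef(s,X_s,\alpha_s,\lambda_s)\,ds+z(\theta,\mathbb P_{X_\theta})\Big].$$
*Moreover, $\bar v$ is continuous.*

**Proof.** The restriction of a control to $[\theta,T]$ is a control for $(\theta,\mathbb P_{X_\theta})$. This gives "$\ge$". Conversely, any control can be followed after $\theta$ by any control for $(\theta,\mathbb P_{X_\theta})$, which gives "$\le$". For feedbacks, paste the two functions. For open-loop controls, sample the second system from its conditional law given that its initial state equals $X_\theta$.

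Given an open-loop control for $(t,\mu)$, enlarge the space at time $t$ so that it carries $\xi'\sim\mu'$ with $\|\xi-\xi'\|_{L^2}=W_2(\mu,\mu')$. Run the same process $\alpha$ from $\xi'$. Gronwall's lemma gives $\|X_s-X_s'\|_{L^2}\le CW_2(\mu,\mu')$. By (H) and the compactness noted above, the functions $\bar v(t,\cdot)$ are equicontinuous on compact sets. Continuity in $t$ then follows from the first assertion and (2.3). ∎

### 3.2 Bellman equation

A **test function** is a function $\varphi$ on $[0,T]\times\mathcal P_2$ with the following properties.

- Its lift $(t,\xi)\mapsto\varphi(t,\mathbb P_\xi)$ is $C^1$ on $[0,T]\times L^2$. The gradient in $\xi$ is written $\partial_\mu\varphi(t,\mathbb P_\xi)(\xi)$.
- The map $x\mapsto\partial_\mu\varphi(t,\mu)(x)$ has a $C^1$ version for which $\partial_\mu\varphi$ and $\partial_x\partial_\mu\varphi$ are jointly continuous at every $(t,\mu,x)$ with $x\in\mathrm{supp}\,\mu$.
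- $\partial_x\partial_\mu\varphi$ is bounded when $\mu$ ranges over a compact set.

This is the class $\mathcal C_b^{1,2}$ of [14], with continuity in time made explicit. For $\lambda$ with first marginal $\mu$, set
$$\mathcal G\varphi(t,\lambda)=\partial_t\varphi(t,\mu)+\int\Big[f+b\cdot\partial_\mu\varphi+\tfrac12\mathrm{tr}\big(\sigma\sigma^\top\partial_x\partial_\mu\varphi\big)\Big]\,d\lambda .$$
The chain rule for flows of measures [6, Proposition 5.102] gives
$$\varphi(\theta,\mathbb P_{X_\theta})-\varphi(t,\mu)+\int_t^\theta\mathbb Ef\,ds=\int_t^\theta\mathcal G\varphi(s,\lambda_s)\,ds. \tag{3.1}$$
The fourth moment of $\sigma$ required in [6] is removed by truncating $\sigma$, thanks to the bound on $\partial_x\partial_\mu\varphi$.

The Bellman equation is
$$-\inf_{\lambda\in\Lambda(\mu)}\mathcal Gz(t,\lambda)=0\quad\text{on }[0,T)\times\mathcal P_2,\qquad z(T,\cdot)=\hat g. \tag{3.2}$$
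In [14], the infimum is taken over $\Lambda_0(\mu)$.

**Remark 3.1.** The two infima agree if $b,\sigma,f$ are continuous in $a$ and depend on $\lambda$ only through $\mu$. To see this, let $F(x,a)$ be the integrand in $\mathcal G\varphi$. It is dominated by a $\mu$-integrable function of $x$. The second marginal of any $\lambda\in\Lambda(\mu)$ is carried by the range of some Lipschitz $\tilde\alpha$, so
$$\int F\,d\lambda\ge\int\inf_yF(x,\tilde\alpha(y))\,\mu(dx).$$
The right side is a limit of integrals $\int F(x,\tilde\alpha(Y(x)))\,\mu(dx)$ with $Y$ Borel and finite-valued. Each such $Y$ is a $\mu$-a.e. limit of Lipschitz maps, and dominated convergence concludes.

## 4 Viscosity solutions

**Definition 4.1.** An upper semicontinuous $u$ is a *subsolution* of (3.2) if $u(T,\cdot)\le\hat g$ and $\inf_{\Lambda(\mu)}\mathcal G\varphi(t,\cdot)\ge0$ whenever $\varphi$ is a test function and $u-\varphi$ has a maximum at $(t,\mu)$ with $t<T$. A lower semicontinuous *supersolution* is defined with minima and the reverse inequalities. A locally bounded $z$ is a *viscosity solution* if its envelopes $z^*$ and $z_*$ are a subsolution and a supersolution, respectively.

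Let $\gamma$ be the probability density proportional to $e^{-\langle x\rangle^4}$, and put
$$\mathcal D=\{\rho:\mathrm{Ent}(\rho|\gamma)<\infty\}.$$
These are the laws with finite fourth moment and a density of finite entropy. They are dense in $\mathcal P_2$.

**Theorem 4.1.** *Assume* (H). *All sub- and supersolutions below have quadratic growth.*

*(i) Let $u$ be a subsolution and $w$ a supersolution. If $\rho_j\in\mathcal D$ and $\rho_j\to\mu_0$ in $\mathcal P_2$, then*
$$\liminf_j u(t_0,\rho_j)\le w(t_0,\mu_0)\qquad\text{for every }t_0\in[0,T].$$
*In particular, $u\le w$ on $[0,T]\times\mathcal D$, and $u\le w$ everywhere if $u$ is continuous.*

*(ii) $\bar v$ is the unique continuous viscosity solution. Every viscosity solution $z$ satisfies $z=\bar v$ on $[0,T]\times\mathcal D$ and $z_*=\bar v$ everywhere.*

*(iii) If $b,\sigma,f$ depend on $\lambda$ only through its first marginal, then $v$ is a viscosity solution. Hence $v=\bar v$ on $[0,T]\times\mathcal D$ and $v_*=\bar v$.*

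### 4.1 The viscosity property

This part is the classical argument, also used in [14].

**Proposition 4.1.** *$\bar v$ is a viscosity solution, and so is $v$ in the setting of (iii).*

**Proof.** The terminal conditions were checked in Section 2. Suppose that $t_k\to t$, $\xi_k'\sim\mu$ and $\|\xi_k-\xi_k'\|_{L^2}\to0$. Then, for arbitrary square integrable controls $\alpha_k$,
$$\mathcal G\varphi(t_k,\mathbb P_{(\xi_k,\alpha_k)})-\mathcal G\varphi(t,\mathbb P_{(\xi_k',\alpha_k)})\to0. \tag{4.1}$$
Indeed, the differences of $b,\sigma,\partial_\mu\varphi$ vanish in $L^2$, those of $f,\partial_x\partial_\mu\varphi$ vanish in probability, and all the terms are uniformly integrable. In particular, $(t,\mu)\mapsto\inf_{\Lambda(\mu)}\mathcal G\varphi(t,\cdot)$ is continuous.

Let $z$ be either value function. Suppose that $z_*-\varphi$ has a minimum, or that $z^*-\varphi$ has a maximum, equal to $0$ at $(t,\mu)$ with $t<T$. Choose $(t_k,\mu_k)\to(t,\mu)$ and $\varepsilon_k\downarrow0$ such that $(z-\varphi)(t_k,\mu_k)=o(\varepsilon_k)$. By Proposition 3.1 and (3.1), the quantity
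$$\inf_\alpha\frac1{\varepsilon_k}\int_{t_k}^{t_k+\varepsilon_k}\mathcal G\varphi(s,\lambda_s)\,ds,$$
taken over controls for $(t_k,\mu_k)$, is at most $o(1)$ in the first case and at least $o(1)$ in the second.

In the first case, use $\lambda_s\in\Lambda(\mathbb P_{X_s})$, (2.3) and the continuity just noted. This gives the supersolution inequality.

In the second case, for $z=\bar v$, take $(\xi,\alpha)\sim\lambda\in\Lambda(\mu)$ and hold $\alpha$ constant, starting from $\xi_k\sim\mu_k$ with $\xi_k\to\xi$ in $L^2$. Then (4.1) gives $\mathcal G\varphi(t,\lambda)\ge0$. For $z=v$, a time-independent feedback and continuity in $a$ give this inequality for $\lambda\in\Lambda_0(\mu)$. Remark 3.1 extends it to $\Lambda(\mu)$. ∎

### 4.2 Three lemmas

For $0\le c\in C_b^\infty(\mathbb R^{2d})$ and probability measures $\rho,\nu$, define
$$S(\rho,\nu)=\min\big\{\pi(c)+\mathrm{Ent}(\pi|\rho\otimes\nu):\ \pi\text{ a coupling of }\rho\text{ and }\nu\big\}.$$
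We use the following standard result [13, Section 4]. There is a pair of bounded *potentials* $(\phi,\psi)$, unique once $\phi(0)=0$, such that
$$\int e^{\phi(x)+\psi(y)-c(x,y)}\rho(dx)=1\ \text{ for all }y,\qquad \int e^{\phi(x)+\psi(y)-c(x,y)}\nu(dy)=1\ \text{ for all }x. \tag{4.2}$$
The optimal coupling is $e^{\phi+\psi-c}\rho\otimes\nu$, and $S(\rho,\nu)=\rho(\phi)+\nu(\psi)$.

**Lemma 4.1.** *The potentials belong to $C_b^\infty$, with bounds depending only on $c$. They depend continuously on $(\rho,\nu)$, from the weak topology to $C^2_{loc}$. The function $S$ is weakly continuous, and $S(\rho,\cdot)$ is a test function with derivative $D\psi$. If $\psi'$ is the potential for $(\rho,\nu')$, then*
$$(\nu'-\nu)(\psi)\le S(\rho,\nu')-S(\rho,\nu)\le(\nu'-\nu)(\psi'). \tag{4.3}$$
*The analogous inequalities hold in the first variable, with $\phi$.*

**Proof.** By (4.2), $\phi(x)=-\log\int e^{\psi(y)-c(x,y)}\nu(dy)$. This bounds the oscillation of $\phi$, and all its derivatives, in terms of $c$. The bounds on $\psi$ follow from the other equation. Continuity follows from the Arzelà–Ascoli theorem and uniqueness.

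The measure $e^{\phi+\psi-c}\rho\otimes\nu'$ is a probability. Nonnegativity of the entropy relative to it gives $S(\rho,\nu')\ge\rho(\phi)+\nu'(\psi)$. This is the left half of (4.3). Exchanging $\nu$ and $\nu'$ gives the right half.

Finally, take $\nu=\mathbb P_\xi$ and $\nu'=\mathbb P_{\xi'}$. By Taylor's formula, both bounds in (4.3) equal $\mathbb E[D\psi(\xi)\cdot(\xi'-\xi)]+o(\|\xi'-\xi\|_{L^2})$. ∎

Fix $\chi\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ with $\chi(x)=x$ for $|x|\le1$ and $\chi(x)=0$ for $|x|\ge2$. Given radii $r_n\ge n$, put
$$c_n(x,y)=n\,r_n^2\,|\chi(x/r_n)-\chi(y/r_n)|^2,\qquad \mathcal E_n(\rho,\nu)=1+S_n(\rho,\nu)+\mathrm{Ent}(\rho|\gamma),$$
where $S_n$ is associated with $c_n$. Then $c_n=n|x-y|^2$ when $|x|,|y|\le r_n$. Everywhere,
$$c_n\le Cn|x-y|^2,\qquad |Dc_n|\le Cn(|x|+|y|),\qquad |D^2c_n|\le Cn .$$

The next lemma takes the place of Ishii's lemma. Its constants $C$ depend only on $d$, $q$ and $\chi$.

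**Lemma 4.2.** *Let $\rho\in\mathcal D$ and $\nu\in\mathcal P_2$.*

*(a) $\limsup_n\mathcal E_n(\rho,\nu)/n\le CW_2(\rho,\nu)^2$.*

*Now fix $n$ and $\kappa\ge1$ with $n\,\nu(V_{r_n})\le\kappa$. Let $(X,Y)$ have the optimal law for $S_n(\rho,\nu)$, with potentials $(\phi,\psi)$.*

*(b) $n\,\mathbb E|X-Y|^2\le C\kappa\,\mathcal E_n(\rho,\nu)$.*

*(c) Suppose that $\rho=e^h\gamma$ with $h\in C_b^\infty$. Let $b_1(\cdot),\sigma_1(\cdot)$ be random $\kappa$-Lipschitz fields, and let $b_2,\sigma_2$ be a random vector and a random matrix. Assume that they are jointly independent of $X$ given $Y$, and that*
$$|b_1(x)|+|\sigma_1(x)|\le\kappa\langle x\rangle,\qquad |b_2|+|\sigma_2|\le\kappa\langle Y\rangle .$$
*Then, with $L_i=b_i\cdot D+\frac12\mathrm{tr}(\sigma_i\sigma_i^\top D^2)$,*
$$\mathbb E\big[L_1(\phi+h)(X)+L_2\psi(Y)\big]\le n\,\mathbb E\big[|b_1(X)-b_2|^2+|\sigma_1(X)-\sigma_2|^2\big]+C\kappa^3\mathcal E_n(\rho,\nu).$$

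**Proof.** (a) Take a $W_2$-optimal pair $(\xi,\xi')$ and a finite-valued function $\hat\xi$ of $\xi$. Given $\hat\xi$, resample $\xi'$ independently of $\xi$, and call the result $\xi''$. The law of $(\xi,\xi'')$ has a bounded density with respect to $\rho\otimes\nu$, and
$$\|\xi-\xi''\|_{L^2}\le W_2(\rho,\nu)+2\|\xi-\hat\xi\|_{L^2}.$$
Use this coupling in $S_n$, let $n\to\infty$, and then let $\hat\xi\to\xi$.

(b) Set $R(x,y)=n(\langle x\rangle^2+\langle y\rangle^2)1_{|x|\vee|y|\ge r_n}$. By (2.1) and $r_n\ge n$, we have $R\le4\langle x\rangle^4+4nV_{r_n}(y)$. The entropy inequality gives
$$\mathbb E\langle X\rangle^4\le2\,\mathrm{Ent}(\rho|\gamma)+2\log\gamma\big(e^{\langle x\rangle^4/2}\big).$$
Hence
$$\mathbb E\langle X\rangle^4+\mathbb ER(X,Y)\le C\kappa\,\mathcal E_n(\rho,\nu). \tag{4.4}$$
Now use $n|x-y|^2\le c_n+2R$ and $\mathbb Ec_n(X,Y)\le S_n$.

(c) Condition on $Y=y$ and on the coefficients. Then $X$ has density $Q(\cdot,y)$, where
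$$Q=e^\ell\gamma(x),\qquad \ell(x,y)=\phi(x)+h(x)+\psi(y)-c_n(x,y).$$
By (4.2), $\int Q(x,y')\,dx=1$ for *every* $y'$. Let $G$ be the generator on $\mathbb R^{2d}$ with drift $(b_1(x),b_2)$ and diffusion matrix $\binom{\sigma_1(x)}{\sigma_2}$.

For $\zeta\in\{-1,1\}^q$, consider the Euler step
$$x'=x+\varepsilon b_1(x)+\sqrt\varepsilon\,\sigma_1(x)\zeta,\qquad y'=y+\varepsilon b_2+\sqrt\varepsilon\,\sigma_2\zeta .$$
For small $\varepsilon$, the map $x\mapsto x'$ is a bi-Lipschitz bijection. Its Jacobian $j=\det(I+M)$ is positive almost everywhere, and $|M|\le C\kappa\sqrt\varepsilon$. Since $\int Q(x',y')\,j\,dx=1$, Jensen's inequality gives
$$\int Q(x,y)\big[\log Q(x',y')-\log Q(x,y)+\log j\big]\,dx\le0 .$$
Average over $\zeta$. Because $\log j\ge\mathrm{tr}M-C|M|^2$, the average of $\log j$ is at least $-C\kappa^2\varepsilon$. Divide by $\varepsilon$ and let $\varepsilon\to0$. The averaged difference quotients of $\log Q$ are bounded by a polynomial in $x$, so
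$$\int Q\;G\log Q\;dx\le C\kappa^2 .$$
We have $G\log Q=G\ell-L_1\langle x\rangle^4$ and $L_1\langle x\rangle^4\le C\kappa^2\langle x\rangle^4$. Removing the conditioning therefore gives
$$\mathbb E\,G\ell(X,Y)\le C\kappa^2\,\mathbb E\langle X\rangle^4 .$$
Finally, $L_1(\phi+h)+L_2\psi=G\ell+Gc_n$. Treating separately the region $|x|,|y|<r_n$ and its complement, we find
$$Gc_n\le n|x-y|^2+n|b_1(x)-b_2|^2+n|\sigma_1(x)-\sigma_2|^2+C\kappa^2R .$$
Conclude with (b) and (4.4). ∎

The last lemma will be used to attain a supremum.

**Lemma 4.3.** *Let $F$ be a real function, bounded above on some set. Let $P_r$, $r\ge1$, be real functions on that set which decrease pointwise to $0$, and let $\delta>0$. There are numbers $R_k$ such that $\tilde F=F-\sum_{k\ge1}2^{-k}P_{R_k}$ satisfies $\sup\tilde F\ge\sup F-\delta$ and has a maximizing sequence $(z_j)$ with $P_{R_k}(z_j)\le4\delta2^{-k}$ for all $j,k$.*

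**Proof.** Put $F_0=F$. Choose $z_k$ with $F_{k-1}(z_k)\ge\sup F_{k-1}-\delta4^{-k}$, and then $R_k$ with $P_{R_k}(z_i)\le\delta4^{-k}$ for $i\le k$. Set $F_k=F_{k-1}-2^{-k}P_{R_k}$. Then
$$\tilde F(z_k)\ge\sup F_{k-1}-2\delta4^{-k}\ge\sup\tilde F-2\delta4^{-k}.$$
This gives the bound on $\sup\tilde F$ and shows that $(z_j)$ is maximizing. For $j>k$, it also gives
$$2^{-k}P_{R_k}(z_j)\le\sup F_{k-1}-\tilde F(z_j)\le4\delta4^{-k}.\qquad∎$$

### 4.3 Comparison and proof of Theorem 4.1

Suppose that (i) fails. After discarding finitely many terms, there is $\delta\in(0,1)$ such that
$$u(t_0,\rho_j)-w(t_0,\mu_0)\ge(T+5)\delta\qquad\text{for all }j .$$
By compactness, we can choose increasing radii $r_k\ge k$ with $e^{KT}(\rho_j+\mu_0)(V_{r_k})\le\delta2^{-k}$ for all $j,k$. We define the costs $c_n$ with these radii.

Below, $N\ge n$ are large integers. Constants $C$ do not depend on $n$ or $N$, while $C_n$ may depend on $n$. Neither kind depends on the numbers $K_1,K_2$ introduced next. These will be fixed in Step 4, with $K_1=C$ and $K_2=C_n$.

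**Step 1: the maximum.** By Lemma 4.2(a), we can choose $\rho^n$ among the $\rho_j$ so that $\mathcal E_n(\rho^n,\mu_0)=o(n)$. Set
$$k_1(t)=\frac{\delta e^{-K_1t}}{\mathcal E_n(\rho^n,\mu_0)},\qquad k_2(t)=\frac{\delta e^{-K_2t}}{\mathcal E_N(\rho^n,\rho^n)},\qquad U=U_N:=\sum_{k\le N}V_{r_k}.$$
For $t,s\in[0,T]$, $\mu,\nu\in\mathcal P_2$ and $\rho\in\mathcal D$, consider
$$\begin{aligned}\Phi={}&u(t,\mu)-w(s,\nu)-\delta(T-t)-N|t-s|^2-e^{K(T-t)}\mu(U)-e^{K(T-s)}\nu(U)\\&-k_1(t)\,\mathcal E_n(\rho,\nu)-k_2(t)\,\mathcal E_N(\rho,\mu).\end{aligned}$$
At $t=s=t_0$, $\mu=\rho=\rho^n$ and $\nu=\mu_0$, we have $\Phi\ge2\delta$.

By (2.1), a fixed number of terms of $\frac12U_N$ dominates the quadratic growth of $u$ and $w$. Hence, for large $N$, $\Phi$ is bounded above, and wherever $\Phi\ge0$,
$$\|\mu\|_2^2+\|\nu\|_2^2+(\mu+\nu)(U_N)+N|t-s|^2+k_1\mathcal E_n(\rho,\nu)+k_2\mathcal E_N(\rho,\mu)\le C. \tag{4.5}$$
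Since $V_r$ decreases in $r$, this implies
$$k\,(\mu+\nu)(V_{r_k})\le C\qquad\text{for }k\le N. \tag{4.6}$$

Apply Lemma 4.3 with $P_r=e^{K(T-t)}\mu(V_r)+e^{K(T-s)}\nu(V_r)$. It replaces $U$ by $U_N+\sum_k2^{-k}V_{R_k}$. This function is still $C^2$ with bounded Hessian and still satisfies (2.2). Along the maximizing sequence, $\mu$ and $\nu$ are relatively compact in $\mathcal P_2$, and $\rho$ is tight by (4.5).

By upper semicontinuity, the new $\Phi$ attains its maximum, which is at least $\delta$. From now on, $(t,s,\mu,\nu,\rho)$ denotes a maximizer, and $k_i=k_i(t)$, $\mathcal E_n=\mathcal E_n(\rho,\nu)$, $\mathcal E_N=\mathcal E_N(\rho,\mu)$.

**Step 2: choice of $N$.** Let $(X,Y)$ and $(X,Z)$ have the optimal laws for $S_n(\rho,\nu)$ and $S_N(\rho,\mu)$. Lemma 4.2(b), (4.5) and (4.6) give
$$\mathbb E|X-Y|^2\le\frac{C}{n\,k_1(T)},\qquad \mathbb E|X-Z|^2\le\frac{C}{N\,k_2(T)},\qquad |t-s|^2\le\frac CN .$$
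The first bound vanishes as $n\to\infty$. For fixed $n$, the other two vanish as $N\to\infty$, by Lemma 4.2(a). We can therefore choose $N=N(n)$ so large that
$$e_n:=n\big(\omega(|t-s|)^2+\mathbb E|X-Z|^2\big)\to0 .$$
Then $W_2(\mu,\nu)\to0$. By (4.6), the sequences $\mu$ and $\nu$ are relatively compact in $\mathcal P_2$.

If $t$ or $s$ were equal to $T$ for infinitely many $n$, semicontinuity would give $\delta\le u(T,\bar\mu)-w(T,\bar\mu)\le0$ at a limit point $\bar\mu$. So $t,s<T$ for large $n$.

**Step 3: the three optimality conditions.** Let $(\phi_1,\psi_1)$ and $(\phi_2,\psi_2)$ be the potentials of $S_n(\rho,\nu)$ and $S_N(\rho,\mu)$.

First vary $\rho$ along a segment towards any $\rho'\in\mathcal D$. By Lemma 4.1 and the convexity of entropy, $\rho$ minimizes
$$\rho'\mapsto\rho'(k_1\phi_1+k_2\phi_2)+(k_1+k_2)\,\mathrm{Ent}(\rho'|\gamma).$$
The unique minimizer is a Gibbs measure. Thus $\rho=e^h\gamma$ with $h\in C_b^\infty$, and
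$$k_1(\phi_1+h)+k_2(\phi_2+h)\ \text{ is constant.} \tag{4.7}$$

Next vary $(s,\nu)$. By Lemma 4.1, the penalty is a test function, and (2.2) allows us to discard the terms in $U$. The supersolution property gives $\lambda\in\Lambda(\nu)$ such that, for $(Y,\alpha)\sim\lambda$ and $\mathcal L=\mathcal L^{s,\alpha,\lambda}$,
$$2N(t-s)-k_1\mathbb E\mathcal L\psi_1(Y)+\mathbb Ef(s,Y,\alpha,\lambda)\le\delta/2. \tag{4.8}$$

Put $p(x,y)=e^{\phi_1(x)+\psi_1(y)-c_n(x,y)}$, and let $\pi$ be the optimal coupling for $S_N(\rho,\mu)$. Give $(X,Z,Y,\alpha)$ the law
$$p(x,y)\,\pi(dx,dz)\,\lambda(dy,da). \tag{4.9}$$
By (4.2), the pairs $(X,Y)$, $(X,Z)$ and $(Y,\alpha)$ have the laws prescribed above. Moreover, $X$ is independent of $\alpha$ given $Y$. The law $\lambda'$ of $(Z,\alpha)$ belongs to $\Lambda(\mu)$, and $W_2(\lambda,\lambda')\le\|Y-Z\|_{L^2}$.

Finally vary $(t,\mu)$. With $\mathcal L'=\mathcal L^{t,\alpha,\lambda'}$, the subsolution property and (2.2) give
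$$2N(t-s)-\delta-K_1k_1\mathcal E_n-K_2k_2\mathcal E_N+k_2\mathbb E\mathcal L'\psi_2(Z)+\mathbb Ef(t,Z,\alpha,\lambda')\ge0. \tag{4.10}$$
Subtract (4.8) from (4.10), and use that $\mathcal L'$ annihilates the function in (4.7). We obtain
$$\tfrac\delta2+K_1k_1\mathcal E_n+K_2k_2\mathcal E_N\le k_1I_1+k_2I_2+\mathbb E\big[f(t,Z,\alpha,\lambda')-f(s,Y,\alpha,\lambda)\big], \tag{4.11}$$
where
$$I_1=\mathbb E\big[\mathcal L'(\phi_1+h)(X)+\mathcal L\psi_1(Y)\big],\qquad I_2=\mathbb E\big[\mathcal L'(\phi_2+h)(X)+\mathcal L'\psi_2(Z)\big].$$
The last term in (4.11) tends to $0$, by (H), Step 2 and uniform integrability.

**Step 4: two applications of Lemma 4.2.** For $I_1$, apply part (c) to $(X,Y)$, with $\kappa=C$, $(b_1,\sigma_1)=(b,\sigma)(t,\cdot,\alpha,\lambda')$ and $(b_2,\sigma_2)=(b,\sigma)(s,Y,\alpha,\lambda)$. By (H) and part (b),
$$I_1\le C\mathcal E_n+Ce_n. \tag{4.12}$$

For $I_2$, the variable $X$ need not be independent of $\alpha$ given $Z$, so we first reweight. Let $(\tilde Y,\tilde\alpha)\sim\lambda$ be independent of $(X,Z)$, and put $\bar p(z,y)=\mathbb E[p(X,y)\mid Z=z]$. By (4.9),
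$$I_2=\mathbb E\big[p(X,\tilde Y)\,\mathcal L^{t,\tilde\alpha,\lambda'}(\phi_2+h)(X)+\bar p(Z,\tilde Y)\,\mathcal L^{t,\tilde\alpha,\lambda'}\psi_2(Z)\big].$$
This has the form in part (c) for the pair $(X,Z)$, with
$$b_1=p(\cdot,\tilde Y)\,b(t,\cdot,\tilde\alpha,\lambda'),\qquad \sigma_1=\sqrt{p(\cdot,\tilde Y)}\,\sigma(t,\cdot,\tilde\alpha,\lambda'),$$
$$b_2=\bar p(Z,\tilde Y)\,b(t,Z,\tilde\alpha,\lambda'),\qquad \sigma_2=\sqrt{\bar p(Z,\tilde Y)}\,\sigma(t,Z,\tilde\alpha,\lambda').$$

By Lemma 4.1, $p$ lies between $1/C_n$ and $C_n$, and is $C_n$-Lipschitz. It is also constant in $x$ for $|x|\ge2r_n$, because $c_n$ is, and hence so is $\phi_1$. Consequently,
$$\langle z\rangle\,|p(x,y)-p(z,y)|\le C_n|x-z| .$$
This shows that $b_1$ and $\sigma_1$ are $C_n$-Lipschitz. It also gives
$$\langle Z\rangle\,|\bar p(Z,y)-p(Z,y)|\le C_n\,\mathbb E\big[|X-Z|\,\big|\,Z\big].$$
Therefore
$$\mathbb E\big[|b_1(X)-b_2|^2+|\sigma_1(X)-\sigma_2|^2\big]\le C_n\,\mathbb E|X-Z|^2 .$$
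Parts (c) and (b), with index $N$ and $\kappa=C_n$, now yield
$$I_2\le C_n\mathcal E_N. \tag{4.13}$$

Take for $K_1$ the constant in (4.12), and for $K_2$ the constant in (4.13). Since $k_1\le1$, inequality (4.11) becomes $\delta/2\le Ce_n+o(1)$. This is impossible for large $n$, and (i) is proved.

For (ii), $\bar v$ is a continuous solution by Propositions 3.1 and 4.1. If $z$ is any solution, (i) gives $\bar v\le z_*$ everywhere and $z^*\le\bar v$ on $[0,T]\times\mathcal D$. Hence $z=\bar v$ on that set, and $z_*=\bar v$ by density. Part (iii) follows from (ii) and Proposition 4.1. ∎

## 5 The case of feedback controls: three counterexamples

All three examples have $d=1$ and $A=[-1,1]$, and satisfy (H1′)–(H2′) of [14].

**Example 5.1 (test functions).** Take $b=\sigma=f=g=0$, so that $v=0$. In [14], the lift $\Phi$ of a test function must be twice continuously Fréchet differentiable. This is known to be restrictive [5]. We claim that it forces $\varphi(t,\mu)$ to depend on $\mu$ only through its mean and variance.

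Fix $t$ and write $\Gamma_\mu=\partial_x\partial_\mu\varphi(t,\mu)$. For a random sign $\zeta$ independent of $(\xi,Y)$, one has the identity recalled in [14, Section 3.2]:
$$D^2\Phi(\xi)(Y\zeta,Y\zeta)=\mathbb E[\Gamma_{\mathbb P_\xi}(\xi)Y^2].$$
Let $\xi\sim\mu$ have a positive density and be independent of $\zeta$. Fix $x,y\in\mathbb R$, and put $E_k=\{|\xi-x|<1/k\}$ and $Y_k=1_{E_k}/\sqrt{\mathbb P(E_k)}$. Let $\xi_k$ equal $y$ on $E_k$ and $\xi$ elsewhere.

Then $D^2\Phi(\xi_k)\to D^2\Phi(\xi)$ in operator norm. Evaluating both forms at $Y_k\zeta$ gives $\Gamma_\mu(y)=\Gamma_\mu(x)$. Hence $D\Phi(\xi)\in\mathrm{span}(1,\xi)$, and by density this holds for every nonconstant $\xi$. So $\Phi$ is constant on each sphere of given mean and variance, as claimed.

Now set
$$u(t,\mathbb P_\xi)=(T-t)\big(\mathrm{Var}\,\xi-(\mathbb E|\xi-\mathbb E\xi|)^2\big).$$
This function is continuous, has quadratic growth, vanishes at $T$, and is nonincreasing in $t$. It is therefore a supersolution.

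On a sphere of positive variance, the bracket has supremum $\mathrm{Var}\,\xi$, which is not attained. Thus $u-\varphi$ can have a maximum with $t<T$ only at a Dirac mass. There $u$ vanishes for all $t$, and the subsolution inequality holds. So $u\ne v$ is a second continuous solution in the sense of [14].

**Example 5.2 (law of the control).** Take $b=\sigma=g=0$, and let $f$ be minus the variance of the second marginal of $\lambda$. Then $v\ge t-T$. Equality holds whenever the line can be cut at an interval of zero mass into two parts of mass $1/2$. Such laws are dense, so $v_*=t-T$.

This is itself a test function in the sense of [14]. At $\mu=\delta_0$, it satisfies $\inf_{\Lambda_0(\delta_0)}\mathcal Gv_*=1>0$. Hence $v_*$ is not a supersolution of the equation written with $\Lambda_0$.

**Example 5.3 (atoms).** Take $b=a$, $\sigma=f=0$ and $g(x,\mu)=-(x-\int y\,\mu(dy))^2$. Lipschitz feedbacks cannot split a Dirac mass, a familiar obstruction in deterministic mean-field control (compare [7]). Thus $v(t,\delta_0)=0$. On the other hand, the feedback $\max(-1,\min(1,x/\varepsilon))$ gives
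$$v\big(t,\tfrac12(\delta_{-\varepsilon}+\delta_\varepsilon)\big)\le-(T-t)^2 .$$
So $v$ is discontinuous, whereas Propositions 5.1 and 5.2 of [14] together would imply $v^*\le v_*$. By Theorem 4.1, $v$ and $\bar v$ are distinct viscosity solutions in this example, even after the first two amendments. Comparison therefore cannot hold at all measures.

**Remark 5.1.** Theorem 4.1(iii) settles on $\mathcal D$ the question raised in [14, Section 6] of whether feedback and open-loop values coincide, for open-loop controls as in Section 2. When the coefficients depend on the law of the control, parts (i) and (ii) still hold. The supersolution half of Proposition 4.1 then gives $v\ge\bar v$. We have not proved that $v=\bar v$ on $\mathcal D$ in that case.
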